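\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\LN}{\Sigma_N}
\newcommand{\XN}{\mathrm{X}_N}
\newcommand{\mm}{\mathbf{m}_0}
\newcommand{\fN}{\mathbf{f}_N}
\newcommand{\FN}{\mathsf{F}_N}
\newcommand{\PN}{\mathbb{P}^\beta_N}
\newcommand{\EN}{\mathbb{E}^\beta_N}
\newcommand{\PV}{\mathbb{P}_V}
\newcommand{\EV}{\mathbb{E}_V}
\newcommand{\Pts}{\mathsf{Pts}}
\newcommand{\Dis}{\mathsf{Dis}}
\newcommand{\Fluct}{\mathrm{Fluct}}
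\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof that the two-dimensional\\ one-component plasma is hyperuniform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Lebl\'e's theorem that the two-dimensional one-component plasma is hyperuniform in the bulk at every positive temperature. The number variance in a disk of radius $R$ is shown to be $O(R^2(\log\log R)^2/\log R)$, with stretched exponential tails for the discrepancy. The tools are Lagrange interpolation and integration by parts under a tilted Gibbs measure.
\end{abstract}

\section{Introduction}
Identify $\R^2$ with $\C$. For an integer $N\geq1$, write $\LN$ for the closed disk of area $N$ centered at the origin, and $\mm$ for the restriction of Lebesgue measure to $\LN$. To positions $\XN=(x_1,\dots,x_N)$ in $\LN$ we attach the charge distribution $\fN:=\sum_{i=1}^N\delta_{x_i}-\mm$. When the positions are distinct, their \emph{logarithmic energy} is
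\begin{equation}\label{def:F}
\FN(\XN):=\frac12\iint_{x\neq y}-\log|x-y|\,\dd\fN(x)\,\dd\fN(y).
\end{equation}
Fix $\beta>0$. The \emph{two-dimensional one-component plasma} (2DOCP) at inverse temperature $\beta$ is the probability measure $\PN$ on $(\LN)^N$ with density proportional to $\exp(-\beta\FN)$, and $\EN$ is the corresponding expectation.

For a Borel set $\Omega\subset\LN$, let $\Pts(\Omega)$ count the particles in $\Omega$, and let $\Dis(\Omega):=\Pts(\Omega)-\mm(\Omega)$ be the \emph{discrepancy}. Its variance is called the \emph{number variance} in $\Omega$. The closed disk with center $x$ and radius $R$ is written $\DD(x,R)$.

\subsection{Main result}
A particle system is \emph{hyperuniform} \cite{TS03} if its number variance in large disks is negligible compared with their area. Our purpose is to give an elementary proof of the following result of Lebl\'e \cite{Leb21}.

\begin{theorem*}[Hyperuniformity of the 2DOCP]
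For every $\beta>0$, the number variance in a disk of radius $R$ lying in the bulk of $\LN$ is $o(R^2)$ as $R\to\infty$, uniformly in $N$ and in the position of the disk.
\end{theorem*}

The quantitative version is stated in Section \ref{sec:strategy}. It contains both the tail bound and the variance bound of \cite{Leb21}, and improves on them.

\subsubsection*{Context}
Physicists have long expected the number variance to be of order $R$ at all temperatures \cite{MY80,JLM93}. This is known for the determinantal case $\beta=2$, see \cite{Shi06}. For general $\beta$, the local laws of \cite{AS21} give $O(R^2)$, and smooth linear statistics are well understood \cite{LS18,BBNY19,Ser23}. The step from $O(R^2)$ to $o(R^2)$ was made in \cite{Leb21}. There, following a scheme from \cite{NSV08}, the discrepancy is localized near the circle and split among distant boxes. The boxes are embedded in sub-systems, for which one proves approximate independence, local laws and approximate translation-invariance. That proof rests on \cite{AS21,Ser23,BBNY17,Tho24}.

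\subsection{Related results}
More is known for stationary or spatially averaged versions of the model. Huesmann and Lebl\'e \cite{HL24} show that a stationary planar point process with finite Coulomb energy is hyperuniform. Infinite-volume limit points of the 2DOCP are stationary by \cite{Leb24}. Lachi\`eze-Rey \cite{LR26} combines this fact with the estimates of \cite{Ser23} to obtain the optimal variance $O(R)$ for those limit points. At finite $N$ he obtains the same order after averaging over the center of the disk, for $R$ below a small power of $N$. The theorem above concerns a \emph{prescribed} disk in a \emph{finite} system, at any scale up to the macroscopic one, and it is not covered by these statements.

\subsection{Open questions}
The bound $O(R)$ for a prescribed disk at finite $N$ is beyond the present method, whose gain is at most the square root of the number of dyadic scales between $1$ and $R$. Our argument also says nothing about dimension $3$, since both of its main tools are specific to the plane.

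\subsection{Precise statement, strategy and tools}\label{sec:strategy}
For large $R$, set
\[
\epsilon_R:=\frac{\log\log R}{\sqrt{\log R}}.
\]

\begin{theorem}[Tail bound for the discrepancy]\label{theo:main}
Let $\beta>0$, $\delta>0$ and $\gamma\in(0,1)$. There are constants $C$ and $R_0$, depending only on $\beta,\delta,\gamma$, with the following property. If $N\geq1$, $R\geq R_0$ and $x\in\LN$ satisfy
\begin{equation}\label{eq:bulk}
\dist(\DD(x,R),\partial\LN)\geq\delta\sqrt N,
\end{equation}
then for all $t\geq0$,
\begin{equation}\label{eq:main}
\PN\big(|\Dis(\DD(x,R))|\geq CR\,\epsilon_R+tR^\gamma\big)\leq 2e^{-t}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
Assume \eqref{eq:bulk}, with $R$ large enough depending on $\beta$ and $\delta$. Then
\begin{gather}
\PN\big(|\Dis(\DD(x,R))|\geq R(\log R)^{-0.3}\big)\leq\exp(-R^{1/3})\leq\exp(-\log^{1.5}R),\label{eq:tail}\\
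\Var[\Dis(\DD(x,R))]\leq\EN\big[\Dis(\DD(x,R))^2\big]\leq C_{\beta,\delta}\,\frac{R^2(\log\log R)^2}{\log R}.\label{eq:var}
\end{gather}
\end{corollary}

The outer inequality in \eqref{eq:tail} is \cite[Theorem 1]{Leb21}, and the variance bound given there is $O(R^2/\log^{0.6}R)$. The works cited in this introduction are mentioned for context and credit: none of their results is used in our proof.

\subsubsection*{General strategy}
Let $\varphi$ be a slight smoothing of $\ind_{\DD(x,R)}$. The derivative at $s$ of the log-Laplace transform of $\int\varphi\,\dd\fN$ is the \emph{mean} of this variable under the Gibbs measure tilted by $s\sum_i\varphi(x_i)$. By Gauss's law, that mean is proportional to the flux of the mean electric field through the circle. It is therefore enough to show that \emph{the mean electric field is small at each point of the bulk, even in the presence of a weak external potential}. Tilting in this way is classical for smooth statistics \cite{Joh98}. Here it removes the need for sub-systems, for independence, and for large deviation bounds on the local energy.

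\subsubsection*{Local bounds through interpolation}
We need two a priori bounds under the tilted measure (Section \ref{sec:local}). The first says that the density is bounded. It is a variant of Thoma's estimates \cite{Tho24} and uses his isotropic averaging method; see also \cite{AT24}. The second says that increments of the electric potential over a distance $r$ are $O(\log r)$. We get it by interpolating one explicit polynomial at the particles. Lagrange polynomials with random nodes, and the identity behind \eqref{eq:swap}, come from Ameur's work on separation and confinement \cite{Ame18,Ame21}; they are used for sampling and interpolation at low temperature in \cite{AR23}. This second bound replaces both the local laws and the fine estimates on smooth statistics.

\subsubsection*{Approximate translation-invariance}
As in \cite{Leb21}, the logarithmic gain comes from a Mermin--Wagner argument with area-preserving localized translations (Section \ref{sec:TI}). Localized translations go back to \cite{FP81}. We use the infinitesimal form of the argument, namely Mermin's classical Bogoliubov inequality \cite{Mer68}, which was studied for the jellium in \cite{Bau80,MM84}. We take one vector field per scale and show that the resulting first variations of the energy are nearly orthogonal in $L^2$. This takes the place of the ``smallness of the anisotropy'' \cite{LS18,Ser23} on which \cite{Leb21} relies.

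\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
The letter $C$ denotes a constant depending only on $\beta$ and $\delta$, whose value may vary. We assume throughout that $N$ is large enough depending on $\delta$. This costs nothing, because \eqref{eq:bulk} forces $\DD(x,R)\subset\LN$ and hence $N\geq\pi R_0^2$. For $a>0$ we put
\[
\LN^{a}:=\{y\in\LN:\ \dist(y,\partial\LN)\geq a\sqrt N\}.
\]
For functions $\varphi$ of one point and $K$ of two points, we write
\[
\Fluct[\varphi]:=\int\varphi\,\dd\fN,\qquad \langle K\rangle:=\iint_{x\neq y}K(x,y)\,\dd\fN(x)\,\dd\fN(y).
\]
We fix a smooth radial probability density $\chi$ supported in $\DD(0,1)$, and set $\chi_r:=r^{-2}\chi(\cdot/r)$.

\subsection{The electric potential}
Let $Q(y):=\int\log|y-x|\,\dd\mm(x)$. This function is radial and $\Delta Q=2\pi$ inside $\LN$, so
\begin{equation}\label{eq:Q}
Q(y)=Q(0)+\frac\pi2|y|^2\qquad(y\in\LN).
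\end{equation}
The \emph{electric potential} $h$, and the potential $h_i$ felt by the $i$-th particle, are
\begin{equation}\label{def:h}
h(y):=Q(y)-\sum_{j}\log|y-x_j|,\qquad h_i(y):=Q(y)-\sum_{j\neq i}\log|y-x_j|.
\end{equation}
Thus $h=-\log|\cdot|*\fN$ and $-\Delta h=2\pi\fN$. We write $h^{(r)}:=h*\chi_r$.

\begin{lemma}[Green's formula]\label{lem:green}
Let $\varphi$ be smooth on $\C$, harmonic outside a bounded set, and tending to $0$ at infinity. Then $\int\Delta\varphi=0$ and $\Fluct[\varphi]=-\frac1{2\pi}\int h\,\Delta\varphi$.
\end{lemma}
\begin{proof}
The function $\varphi-\frac1{2\pi}\log|\cdot|*\Delta\varphi$ is harmonic on $\C$ and equals $-\frac1{2\pi}(\int\Delta\varphi)\log|y|+o(1)$ as $y\to\infty$. By Liouville's theorem it is constant. Hence $\int\Delta\varphi=0$ and the constant is $0$. It remains to integrate against $\fN$.
\end{proof}

\subsection{Tilted measures}
In Sections \ref{sec:local} and \ref{sec:TI}, $V:\C\to[-1,1]$ is a smooth function, and $\PV$ is the probability measure on $(\LN)^N$ with density proportional to $e^{-U}$, where
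\begin{equation}\label{def:U}
U:=\beta\FN-\sum_{i=1}^NV(x_i).
\end{equation}
We write $\EV$ for the expectation and $\|\cdot\|_V$ for the norm of $L^2(\PV)$. \emph{No constant will depend on $V$.}

The difference $\FN-h_i(x_i)$ does not depend on $x_i$. So, given the other particles, $x_i$ has density
\begin{equation}\label{def:p}
p_i(y):=\frac1{Z_i}e^{-\beta h_i(y)+V(y)}\qquad(y\in\LN),
\end{equation}
where $Z_i$ is a normalizing factor depending on $(x_j)_{j\neq i}$. The one-point density of $\PV$ is $\rho(y):=\sum_i\EV[p_i(y)]$.

\section{Local bounds for tilted measures}\label{sec:local}
\subsection{The density is bounded}
\begin{lemma}\label{lem:density}
For all $y\in\LN^{\delta/4}$ we have $\rho(y)\leq C$ and $\EV[\Pts(\DD(y,1))^2]\leq C$.
\end{lemma}
\begin{proof}
Let $\DD(y,4)\subset\LN$, and let $n_i(y)$ be the number of $j\neq i$ such that $|x_j-y|\leq2$. The average of $\log|\cdot-x_j|$ over $\DD(y,4)$ is at least $\log|y-x_j|$ by subharmonicity. It is also at least $\log4-\frac12$, its value when $x_j=y$. So it exceeds $\log|y-x_j|$ by at least $\log2-\frac12>\frac16$ when $|x_j-y|\leq2$. Together with \eqref{eq:Q}, this shows that the average of $h_i$ over $\DD(y,4)$ is at most $h_i(y)+4\pi-\frac16n_i(y)$. By Jensen's inequality and $|V|\leq1$,
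\[
e^{\beta n_i(y)/6}\,p_i(y)\leq C\int_{\DD(y,4)}p_i .
\]
Taking expectations and summing over $i$, we find
\begin{equation}\label{eq:dens1}
\rho(y)\leq\sum_i\EV\big[(1+n_i(y))\,p_i(y)\big]\leq C\,\EV[\Pts(\DD(y,4))].
\end{equation}
Now let $\DD(w,5)\subset\LN$ and integrate over $y\in\DD(w,1)$. The middle term becomes the expectation of $\sum_{i:\,x_i\in\DD(w,1)}(1+n_i(x_i))$, and this sum is at least $\Pts(\DD(w,1))^2$. Therefore
\begin{equation}\label{eq:dens2}
\EV[\Pts(\DD(w,1))^2]\leq C\,\EV[\Pts(\DD(w,5))].
\end{equation}

Let $M_k$ be the supremum of $\EV[\Pts(\DD(w,1))]$ over $|w|\leq\sqrt{N/\pi}-5k$. A disk of radius $5$ is covered by a bounded number of unit disks centered in it, so \eqref{eq:dens2} gives $M_{k+1}^2\leq C_1M_k$ for some constant $C_1\geq1$. Since $M_0\leq N$, induction yields $M_k\leq C_1N^{2^{-k}}$. For $k=\lceil\log_2\log N\rceil$ this is at most $eC_1$, and $5(k+1)\leq\delta\sqrt N/4$ when $N$ is large. Hence $\EV[\Pts(\DD(y,5))]\leq C$ for $y\in\LN^{\delta/4}$. We conclude by \eqref{eq:dens1} and \eqref{eq:dens2}.
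\end{proof}

\subsection{Increments of the potential}
We begin with a deterministic inequality.

\begin{lemma}[Interpolation at the particles]\label{lem:lagrange}
If $z\in\LN^{\delta/2}$ and the points $z,x_1,\dots,x_N$ are distinct, then
\begin{equation}\label{eq:lagrange}
e^{h(z)}\leq\sum_{i=1}^N\frac{e^{-\delta|x_i-z|^2/2}}{|x_i-z|}\,e^{h_i(x_i)}.
\end{equation}
\end{lemma}
\begin{proof}
Put $n:=N-1$. For $N$ large we have $\pi|z|^2\leq(1-\frac{\sqrt\pi}2\delta)N\leq(1-\frac\delta2)n$. Consider the polynomials
\[
P(x):=\prod_{i=1}^N(x-x_i),\qquad g(x):=\Big(1+\frac{\pi\bar z(x-z)}{n}\Big)^{n}.
\]
The inequality $\log|1+w|\leq\re w+\frac12|w|^2$ and \eqref{eq:Q} give, for $x\in\LN$,
\begin{align*}
\log|g(x)|&\leq\pi\re\big(\bar z(x-z)\big)+\frac\pi2\Big(1-\frac\delta2\Big)|x-z|^2,\\
Q(x)-Q(z)&=\pi\re\big(\bar z(x-z)\big)+\frac\pi2|x-z|^2 .
\end{align*}
Thus $|g(x)|\,e^{Q(z)}\leq e^{-\delta|x-z|^2/2}e^{Q(x)}$. Since $\deg g<N$ and $g(z)=1$, Lagrange's formula reads
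\[
\frac1{P(z)}=\sum_{i=1}^N\frac{g(x_i)}{P'(x_i)(z-x_i)}.
\]
Take absolute values, multiply by $e^{Q(z)}$, and use $e^{h(z)}=e^{Q(z)}/|P(z)|$ and $e^{h_i(x_i)}=e^{Q(x_i)}/|P'(x_i)|$.
\end{proof}

\begin{proposition}[Increments are logarithmic]\label{prop:incr}
For all $y,z\in\LN^{\delta/2}$,
\begin{equation}\label{eq:incr}
\|h(z)-h(y)\|_V\leq C\log(2+|y-z|).
\end{equation}
\end{proposition}
\begin{proof}
Let $\theta:=\min(1,\beta)$ and $a(x):=(1+|x-z|^{-1})\,e^{-\theta\delta|x-z|^2/2}$, so that $\int_\C a\leq C$. We multiply \eqref{eq:lagrange} by $e^{-h(y)}$, which equals $|y-x_i|\,e^{-h_i(y)}$ for each $i$, and we note that
\[
\frac{|y-x_i|}{|z-x_i|}\leq(1+|y-z|)\big(1+|x_i-z|^{-1}\big).
\]
Next we raise both sides to the power $\theta$. Since $t\mapsto t^\theta$ is subadditive and $e^{\theta t}\leq1+e^{\beta t}$ on $\R$,
\begin{equation}\label{eq:incr1}
e^{\theta(h(z)-h(y))}\leq(1+|y-z|)\sum_{i=1}^Na(x_i)\Big(1+e^{\beta(h_i(x_i)-h_i(y))}\Big).
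\end{equation}
We have $\EV\sum_ia(x_i)=\int a\rho\leq C$. Indeed $\rho\leq C$ on $\LN^{\delta/4}$, while outside this set $|x-z|\geq\delta\sqrt N/4$, so that $a\leq C/N$ there, and $\int\rho=N$. For the other term, we integrate first in $x_i$ using \eqref{def:p}. The factor $e^{\beta h_i(x_i)}$ cancels against the density, and we get
\begin{equation}\label{eq:swap}
\sum_i\EV\Big[a(x_i)\,e^{\beta(h_i(x_i)-h_i(y))}\Big]=\sum_i\EV\Big[\frac{e^{-\beta h_i(y)}}{Z_i}\Big]\int_{\LN}a\,e^V\leq e^2\rho(y)\int_\C a\leq C .
\end{equation}
The roles of $y$ and $z$ can be exchanged. So $Y:=\theta|h(z)-h(y)|$ satisfies $\EV[e^Y]\leq\Lambda$ with $\Lambda:=C(1+|y-z|)$. As $t_+^2\leq2e^t$, we obtain $\EV[(Y-\log\Lambda)_+^2]\leq2$, and therefore $\|Y\|_V\leq\log\Lambda+\sqrt2$.
\end{proof}

\subsection{The potential controls quadratic statistics}
\begin{lemma}\label{lem:quad}
Let $B\subset\LN^{\delta/2}$ be a closed disk, and let $K$ be a smooth function on $\C\times\C$ vanishing on the diagonal. Suppose that each of the functions $K(x,\cdot)$ and $K(\cdot,y)$ is harmonic outside $B$ and tends to $0$ at infinity. Then
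\[
\EV|\langle K\rangle|\leq C\iint_{B\times B}|\Delta_x\Delta_yK(x,y)|\,\log^2(2+|x-y|)\,\dd x\,\dd y .
\]
\end{lemma}
\begin{proof}
Let $\kappa:=\Delta_x\Delta_yK$. Apply Lemma \ref{lem:green} to $K(x,\cdot)$, and take the Laplacian in $x$ of both resulting identities. This gives
\[
\int_B\kappa(x,y)\,\dd y=0,\qquad\int\Delta_xK(x,y)\,\dd\fN(y)=-\frac1{2\pi}\int_B\kappa(x,y)h(y)\,\dd y .
\]
In the same way $\int_B\kappa(x,y)\,\dd x=0$. Lemma \ref{lem:green} applied to $K(\cdot,y)$ now yields
\[
\langle K\rangle=\frac1{4\pi^2}\iint_{B\times B}\kappa(x,y)h(x)h(y)\,\dd x\,\dd y=-\frac1{8\pi^2}\iint_{B\times B}\kappa(x,y)\big(h(x)-h(y)\big)^2\dd x\,\dd y .
\]
The claim follows from \eqref{eq:incr}.
\end{proof}

\section{A quantitative form of translation-invariance}\label{sec:TI}
In this section we fix a point $z$, a unit vector $v$ and a length $T\geq10^3$, and we assume that
\begin{equation}\label{eq:assumT}
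\DD(z,T)\subset\LN^{\delta/2},\qquad |V|\leq1,\qquad|\nabla V|\leq T^{-2},\qquad|\nabla^2V|\leq T^{-2}.
\end{equation}

\subsection{One spin wave per scale}
Let $\psi:\C\to\C$ be a smooth divergence-free vector field, equal to $v$ on $\DD(0,1)$ and supported in $\DD(0,2)$. For instance, take the perpendicular gradient of a suitable linear function multiplied by a fixed radial cut-off; its derivatives are then bounded independently of $v$. Define
\[
r_k:=4^k,\qquad\psi_k(x):=\psi\Big(\frac{x-z}{r_k}\Big),\qquad B_k:=\DD(z,3r_k),\qquad I:=\{k\in\mathbb N:\sqrt T\leq r_k\leq T/3\}.
\]
Then $|I|\geq\frac1{10}\log T$. All indices $j,k$ below belong to $I$, so that $B_k\subset\LN^{\delta/2}$.

The flow $\Phi_t^k$ of $\psi_k$ preserves $\LN$ and $\mm$. We let it act on all the particles at once, and denote by $A_k$ the derivative along it. The corresponding operator on kernels is $L_k$:
\[
A_kG:=\frac{\dd}{\dd t}\Big|_{t=0}G(\Phi^k_tx_1,\dots,\Phi^k_tx_N),\qquad L_kK:=\psi_k(x)\cdot\nabla_xK+\psi_k(y)\cdot\nabla_yK .
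\]
Since $\mm$ is preserved, moving the particles by $\Phi_t^k$ replaces $\fN$ by its push-forward. It thus turns $\langle K\rangle$ into $\langle K(\Phi_t^k\,\cdot,\Phi_t^k\,\cdot)\rangle$. By dominated convergence, $A_k\langle K\rangle=\langle L_kK\rangle$ whenever $K$ is smooth off the diagonal, $\langle K\rangle$ converges absolutely and $L_kK$ is bounded.

For a vector field $w$, introduce the complex difference quotient $q[w](x,y):=\frac{w(x)-w(y)}{x-y}$. Since $L_j(x-y)=\psi_j(x)-\psi_j(y)$, we have
\begin{equation}\label{eq:Kjk}
L_k\log|x-y|=\re q[\psi_k],\qquad K_{jk}:=L_jL_k\log|x-y|=\re\Big(q[(\psi_j\cdot\nabla)\psi_k]-q[\psi_j]\,q[\psi_k]\Big).
\end{equation}
These kernels are bounded. Consequently
\begin{equation}\label{eq:AAF}
A_k\FN=-\tfrac12\langle\re q[\psi_k]\rangle,\qquad A_jA_k\FN=-\tfrac12\langle K_{jk}\rangle,
\end{equation}
and for fixed $N$ the functions $A_kU$ and $A_jA_kU$ are bounded.

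\begin{lemma}[Integration by parts]\label{lem:ward}
Let $G$ be differentiable along the flow of $\psi_k$, with $G$ and $A_kG$ bounded. Then $\EV[A_kG]=\EV[G\,A_kU]$.
\end{lemma}
\begin{proof}
The flow preserves Lebesgue measure on $(\LN)^N$, so the integral of $(Ge^{-U})\circ\Phi^k_t$ does not depend on $t$. Since $A_kU$ is bounded, the $t$-derivative of the integrand is dominated by a multiple of $e^{-U}$ for $|t|\leq1$. Differentiate at $t=0$.
\end{proof}

\subsection{Second variation of the energy}
\begin{proposition}\label{prop:second}
For every $k\in I$, we have $\sum_{j\in I,\,j\leq k}\EV|A_jA_kU|\leq C$.
\end{proposition}
\begin{proof}
By \eqref{def:U} and \eqref{eq:AAF}, we must treat the external potential and the kernels $K_{jk}$.

\medskip\noindent\textbf{Step 1. The external potential.}
By \eqref{eq:assumT}, $|A_jA_k\sum_iV(x_i)|\leq CT^{-2}\,\Pts(\DD(z,2r_j))$. By Lemma \ref{lem:density}, the expectation is at most $CT^{-2}r_j^2$. The sum over $j\leq k$ is at most $CT^{-2}r_k^2\leq C$.

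\medskip\noindent\textbf{Step 2. Different scales.}
Let $j<k$. On the support of $\psi_j$, the field $\psi_k$ is constant and equal to $v$. So $(\psi_j\cdot\nabla)\psi_k=0$, and \eqref{eq:Kjk} becomes
\[
K_{jk}(x,y)=M(x,y)+M(y,x),\qquad M(x,y):=-\re\frac{\psi_j(x)\,(v-\psi_k(y))}{(x-y)^2}.
\]
On the support of $M$ we have $|x-z|\leq2r_j\leq r_k/2$ and $|y-z|\geq r_k$, hence $|x-y|\geq r_k/2$. In particular $M$ is smooth and vanishes on the diagonal. It is compactly supported in $x$. For $y\notin B_k$ we have $\psi_k(y)=0$, so $M$ is harmonic in $y$ there and tends to $0$ at infinity. Lemma \ref{lem:quad} therefore applies with $B=B_k$.

The kernel $M$ has size $Cr_k^{-2}$. Each derivative in $x$ costs at most a factor $C/r_j$, and each derivative in $y$ a factor $C/r_k$. Hence $|\Delta_x\Delta_yM|\leq Cr_j^{-2}r_k^{-4}\,\ind_{\DD(z,2r_j)}(x)$, and
\[
\EV|\langle K_{jk}\rangle|\leq Cr_k^{-2}\log^2r_k\leq Ck^216^{-k}.
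\]
The sum over $j<k$ is at most $Ck^316^{-k}\leq C$.

\medskip\noindent\textbf{Step 3. Equal scales.}
Write $r:=r_k$. If $w$ is smooth, then by Leibniz's rule the derivatives of order $n$ of $q[w]$ are $O(|x-y|^{-n})$ on $\DD(0,3)\times\DD(0,3)$. Products of such quotients obey the same bounds. After rescaling by $r$, \eqref{eq:Kjk} gives
\begin{equation}\label{eq:symbol}
|\nabla^nK_{kk}(x,y)|\leq Cr^{-2}|x-y|^{-n}\qquad(x,y\in B_k,\ x\neq y,\ 0\leq n\leq4).
\end{equation}
Moreover, $K_{kk}$ is symmetric and vanishes unless $x$ or $y$ lies in $\DD(z,2r)$. Let $\zeta$ be a fixed smooth radial cut-off, equal to $1$ on $\DD(0,\frac12)$ and supported in $\DD(0,1)$. We split
\[
K_{kk}=K'+K'',\qquad K':=\zeta(x-y)\,K_{kk}.
\]

The near part $K'$ is bounded by $Cr^{-2}$ and supported in $\{(x,y)\in B_k\times B_k:|x-y|\leq1\}$. This set is covered by $O(r^2)$ products $\DD(w,1)\times\DD(w,1)$ with $w\in B_k$. By Lemma \ref{lem:density},
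\[
\EV|\langle K'\rangle|\leq C\sup_{w\in B_k}\EV\big[(\Pts(\DD(w,1))+\pi)^2\big]\leq C .
\]

The far part $K''$ is smooth, symmetric, and zero near the diagonal. Let $y\notin B_k$. If $x\notin\DD(z,2r)$, then $K''(x,y)=0$. Otherwise $|x-y|>1$, and
\[
K''(x,y)=\re\Big(\frac{(\psi_k\cdot\nabla)\psi_k(x)}{x-y}-\frac{\psi_k(x)^2}{(x-y)^2}\Big),
\]
which is harmonic in $y$ and tends to $0$ at infinity. So Lemma \ref{lem:quad} applies with $B=B_k$. By \eqref{eq:symbol},
\[
\EV|\langle K''\rangle|\leq Cr^{-2}\,|B_k|\int_{|w|\geq1/2}\frac{\log^2(2+|w|)}{|w|^4}\,\dd w\leq C.\qedhere
\]
\end{proof}

\subsection{Consequence for expectations}
\begin{proposition}[Approximate translation-invariance]\label{prop:MW}
Assume \eqref{eq:assumT}. For every smooth function $u$ supported in $\DD(z,\sqrt T)$,
\[
\big|\EV\big[\Fluct[\partial_vu]\big]\big|\leq\frac{C}{\sqrt{\log T}}\,\|\Fluct[u]\|_V .
\]
\end{proposition}
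\begin{proof}
Let $S:=\sum_{k\in I}A_kU$. For $j\leq k$, Lemma \ref{lem:ward} applied to the flow of $\psi_j$ and to $G=A_kU$ gives $\EV[A_jU\,A_kU]=\EV[A_jA_kU]$. Hence, by Proposition \ref{prop:second},
\[
\|S\|_V^2\leq2\sum_{k\in I}\ \sum_{j\in I,\,j\leq k}\EV|A_jA_kU|\leq C|I| .
\]
For each $k\in I$ we have $\psi_k=v$ on the support of $u$. Since $\int\partial_vu\,\dd\mm=0$, it follows that $A_k\Fluct[u]=\Fluct[\partial_vu]$. We apply Lemma \ref{lem:ward} to $G=\Fluct[u]$ and sum over $k$:
\[
|I|\,\big|\EV\big[\Fluct[\partial_vu]\big]\big|=\big|\EV\big[\Fluct[u]\,S\big]\big|\leq C\sqrt{|I|}\,\|\Fluct[u]\|_V .
\]
Finally, recall that $|I|\geq\frac1{10}\log T$.
\end{proof}

\subsection{Application: the mean electric field is small}
\begin{corollary}\label{cor:field}
Assume \eqref{eq:assumT}. For every $\eta\in(0,1]$, we have $\big|\EV[\nabla h^{(\eta)}(z)]\big|\leq C\epsilon_T$.
\end{corollary}
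\begin{proof}
Let $\ell:=\log T$, so that $1\leq\ell\leq\sqrt T$, and define
\[
u(x):=\int-\log|x-y|\,(\chi_\eta-\chi_\ell)(y-z)\,\dd y .
\]
The function $u$ is smooth, and it vanishes outside $\DD(z,\ell)$ by Newton's theorem. By Fubini's theorem,
\[
\Fluct[u]=h^{(\eta)}(z)-h^{(\ell)}(z),\qquad\Fluct[\partial_vu]=\partial_vh^{(\ell)}(z)-\partial_vh^{(\eta)}(z).
\]
Both $\chi_\eta-\chi_\ell$ and $\partial_v\chi_\ell$ have integral zero, so we may replace $h$ by $h-h(z)$ when integrating against them. Their $L^1$ norms are at most $2$ and $C/\ell$ respectively. Proposition \ref{prop:incr} thus gives
\[
\|\Fluct[u]\|_V\leq C\log\ell,\qquad\|\partial_vh^{(\ell)}(z)\|_V\leq C\,\frac{\log\ell}{\ell}.
\]
By Proposition \ref{prop:MW},
\[
\big|\EV[\partial_vh^{(\eta)}(z)]\big|\leq C\,\frac{\log\ell}{\sqrt{\log T}}+C\,\frac{\log\ell}{\ell}\leq C\epsilon_T ,
\]
and the unit vector $v$ was arbitrary.
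\end{proof}

\section{Conclusion: proof of Theorem \ref{theo:main}}
Constants may now also depend on $\gamma$. Let $x,R$ satisfy \eqref{eq:bulk}, with $R$ large enough depending on $\beta,\delta,\gamma$. We abbreviate $\Dis:=\Dis(\DD(x,R))$ and choose
\[
\eta:=\frac1{\log R},\qquad T:=R^{\gamma/3}.
\]

\subsubsection*{Step 1. Smoothing the indicator}
Let $D_\pm:=\DD(x,R\pm\eta)$ and $\varphi_\pm:=\ind_{D_\pm}*\chi_\eta$. These functions are supported in $\LN$. They satisfy $0\leq\varphi_-\leq\ind_{\DD(x,R)}\leq\varphi_+\leq1$ and $\int\varphi_\pm=\pi(R\pm\eta)^2$. Therefore
\begin{equation}\label{eq:sandwich}
\pm\Dis\leq\pm\Fluct[\varphi_\pm]+3\pi R\eta .
\end{equation}
Since $-\Delta h^{(\eta)}=2\pi\,\fN*\chi_\eta$, the divergence theorem gives
\begin{equation}\label{eq:gauss}
\Fluct[\varphi_\pm]=\int_{D_\pm}\fN*\chi_\eta=-\frac1{2\pi}\int_{\partial D_\pm}\nabla h^{(\eta)}\cdot\nu ,
\end{equation}
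where $\nu$ is the outer unit normal and the last integral is with respect to arclength.

\subsubsection*{Step 2. The mean under tilted measures}
Let $|s|\leq R^{-\gamma}$ and $V:=s\varphi_\pm$. We check \eqref{eq:assumT} at an arbitrary point $z\in\partial D_\pm$. Clearly $|V|\leq1$, and
\[
|\nabla V|+|\nabla^2V|\leq CR^{-\gamma}\log^2R\leq R^{-2\gamma/3}=T^{-2}.
\]
Also $R\leq\sqrt N$, so $1+T\leq\delta R/2\leq\delta\sqrt N/2$, and \eqref{eq:bulk} implies $\DD(z,T)\subset\LN^{\delta/2}$. We may thus insert Corollary \ref{cor:field} in \eqref{eq:gauss}. As $\epsilon_T\leq C\epsilon_R$, we obtain
\[
\Big|\frac{\dd}{\dd s}\log\EN\big[e^{s\Fluct[\varphi_\pm]}\big]\Big|=\big|\mathbb E_{s\varphi_\pm}\big[\Fluct[\varphi_\pm]\big]\big|\leq CR\,\epsilon_R\qquad(|s|\leq R^{-\gamma}).
\]

\subsubsection*{Step 3. Conclusion}
Integrate from $s=0$ to $s=\pm R^{-\gamma}$. Using \eqref{eq:sandwich} and $\eta\leq\epsilon_R$, we get for both signs
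\[
\EN\Big[\exp\Big(R^{-\gamma}\big(\pm\Dis-CR\,\epsilon_R\big)\Big)\Big]\leq1 .
\]
Markov's inequality gives \eqref{eq:main}, and Theorem \ref{theo:main} is proved.\qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $\gamma=\frac12$. With $t=R^{1/3}+\log2$, we have $CR\epsilon_R+t\sqrt R\leq R(\log R)^{-0.3}$ for $R$ large, which gives \eqref{eq:tail}. Integrating \eqref{eq:main} against $2t\,\dd t$ gives $\EN[(|\Dis|-CR\epsilon_R)_+^2]\leq4R$. Hence $\EN[\Dis^2]\leq2C^2R^2\epsilon_R^2+8R$, which implies \eqref{eq:var}.
\end{proof}

\appendix
\section{The model with soft confinement}
Theorem \ref{theo:main} also holds for the density on $\C^N$ proportional to
\[
\prod_{i<j}|x_i-x_j|^\beta\exp\Big(-\frac{\beta\pi}2\sum_i|x_i|^2\Big).
\]
Let $\widetilde Q(y):=Q(0)+\frac\pi2|y|^2$ on all of $\C$; it agrees with $Q$ on $\LN$. The change of model amounts to adding $\beta\sum_i(\widetilde Q-Q)(x_i)$ to $U$ and integrating over $\C^N$. Define $h_i$ with $\widetilde Q$ in place of $Q$, so that \eqref{def:p} becomes a density on $\C$. The proofs of Section \ref{sec:local} then apply, because $h$ is only evaluated inside $\LN$ and the bound on $g$ in Lemma \ref{lem:lagrange} holds on all of $\C$ with $\widetilde Q$. The additional term in $U$ is invariant under the flows of Section \ref{sec:TI}, so the rest of the proof is unchanged.

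\end{document}
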